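\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Slow water waves carrying a vortex]{Slow capillary--gravity waves carrying a vortex:\\ a short construction by translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Zou constructed slow solitary capillary--gravity waves with a point vortex of fixed circulation, and expanded the surface and the vortex depth in powers of the speed. Their proof treats a singularly perturbed system. We give a short proof of their theorem that avoids the singular perturbation. In unscaled variables the vortex is a small forcing of Bernoulli's equation, and the implicit function theorem at still water gives the surface. The solution map commutes with translations, so the chain rule supplies all the uniform long-wave estimates. The expansions are then read off from the equation. The same map gives a short proof of their regularization of the point vortex, under weaker hypotheses on the vorticity law.
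\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Capillary--gravity waves; point vortex; translation invariance; vortex regularization.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 76B15; Secondary 76B47, 35R35.

\tableofcontents

\section{Introduction}\label{sec1}

Fix the gravity $g>0$, the surface tension $\sigma>0$ and the circulation $\Gamma>0$. Seen from its own frame, a solitary wave of velocity $-We_1$ on deep water consists of a domain $\Omega=\{p\in\R^2:p_2<\eta(p_1)\}$ and a stream function $\Psi$, with relative velocity $(\partial_2\Psi,-\partial_1\Psi)$, such that
\begin{equation}\label{1-1}
\begin{cases}
-\Delta\Psi=\omega&\text{in }\Omega,\\
\Psi=0,\quad \frac12|\nabla\Psi|^2+gp_2+\sigma\kappa=\frac12W^2&\text{on }\partial\Omega,\\
\eta\to0,\quad\nabla\Psi\to We_2&\text{at infinity}.
\end{cases}
\end{equation}
Here $\kappa=-\eta''/(1+\eta'^2)^{3/2}$. The steady Euler equations hold when the vorticity $\omega$ is a function of $\Psi$. For a point vortex $\omega=\Gamma\delta_{p_*}$ one requires instead that the \emph{regular drift} vanish:
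\begin{equation}\label{1-2}
\nabla\Bigl(\Psi+\frac\Gamma{2\pi}\log|\cdot-p_*|\Bigr)(p_*)=0.
\end{equation}

The rigorous study of submerged vortices goes back to Ter-Krikorov \cite{TK} and Filippov \cite{Fi}. Shatah, Walsh and Zeng \cite{SWZ} obtained deep-water capillary--gravity waves with a point vortex or a patch of small circulation. Their argument uses the implicit function theorem and the invertibility of $g-\sigma\partial_x^2$. Chen, Walsh and Wheeler \cite{CWW} determined the decay of these waves. For finite depth, see Varholm \cite{Va}, Chen, Varholm, Walsh and Wheeler \cite{CVWW}, and Slease, Walsh and Zhong \cite{SlWZ}.

Du and Zou \cite{DZ1} keep $\Gamma$ fixed and let $W\to0^+$. The depth of the vortex and the length of the wave are then of order $1/W$. On that scale the capillary term, which carries the highest derivative, has a coefficient of order $W^2$, so the theorem of \cite{SWZ} does not apply. The proof in \cite{DZ1} introduces a reference profile and norms that depend on $W$, inverts the coupled linearization uniformly, and estimates the residual and the second derivative to run a frozen Newton iteration. It then identifies the solutions obtained at different Sobolev indices. The sequel \cite{DZ2} takes these waves as its starting point, and we know of no other construction of them.

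Our observation is that these steps can all be omitted if one solves first and rescales afterwards. The forcing exerted by the vortex is $O(W^{3/2})$ in the unscaled space $H^1$. The surface is therefore the value of a single smooth map $S$, defined near still water. The forcing also varies slowly, meaning that each $x$-derivative costs a factor $W$. Since $S$ commutes with translations, the surface inherits this property.

Obtaining derivative bounds from a translation parameter and the implicit function theorem is Angenent's parameter trick \cite{An}; see also Koch and Lamm \cite{KL}. What we add is its use to remove the singular limit here. We share the conformal formulation with \cite{DZ1}, and we invert the same operator as \cite{SWZ}. Near a wave that is already known, the surface is also eliminated in favor of a scalar equation in \cite[Section~5.3]{DZ1} and in \cite{DZ2}, which records the unscaled size $O(W^{3/2})$ of the surface.

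\subsection{Main results}

Let $Z$ be the conformal map from $\Pi_-:=\{z=x+\ii y:y<0\}$ onto $\Omega$ with $Z(z)-z\to0$ at infinity. A vortex at $Z(-\ii a)=(0,-h)$ has \emph{conformal depth} $a$ and \emph{physical depth} $h$. Put
\[
a_0:=\frac{\Gamma}{4\pi W},\qquad Q(X):=\frac{1-X^2}{(1+X^2)^2}.
\]

\smallskip
\noindent\textit{Point-vortex waves.} Our main purpose is to prove the following statement, which is \cite[Theorem~1.1]{DZ1}.

\begin{theorem}[Slow point-vortex waves]\label{thm1}
There is $W_0=W_0(g,\sigma,\Gamma)>0$ such that for each $0<W\le W_0$ the problem \eqref{1-1}--\eqref{1-2} has a solution $(\eta_W,\Psi_W)$, even in $p_1$, with $\omega=\Gamma\delta_{p_W}$ and $p_W=(0,-h_W)$. As $W\to0^+$:
\begin{enumerate}
\item[(i)] the conformal and physical depths are
\[
a_W=a_0+\frac{3}{2g}W^2+O(W^4),\qquad h_W=a_0+\frac{5}{2g}W^2+O(W^4);
\]
\item[(ii)] for each integer $m\ge0$, with the norm taken in the variable $X$,
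\[
\eta_W(a_0X)=-\frac{4W^2}{g}Q(X)-\frac{64\pi^2\sigma}{g^2\Gamma^2}W^4Q''(X)+O_{H^m}(W^5).
\]
\end{enumerate}
\end{theorem}

It is also stated in \cite{DZ1} that $W_0=1/(12\pi)$ is admissible when $g=\sigma=\Gamma=1$. Remark~\ref{rem3-5} recovers this value.

\smallskip
\noindent\textit{Vortex cores.} The map $S$ accepts any small forcing, so it serves equally well for distributed vorticity.

\begin{assumption}\label{ass}
The function $f\in C^1(\R)$ vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. The equation $-\Delta U=f(U)$ has a radial solution $U\in C^2(\R^2)$ with $U>0$ in $B_1$ and $U=-\frac\Gamma{2\pi}\log|X|$ for $|X|\ge1$. Every bounded distributional solution of $-\Delta\phi=f'(U)\phi$ on $\R^2$ is a linear combination of $\partial_1U$ and $\partial_2U$.
\end{assumption}

\begin{theorem}[Regularization]\label{thm2}
Fix $0<W\le W_0$ and let Assumption~\ref{ass} hold. For all small $\varepsilon>0$, problem \eqref{1-1} has a solution $(\eta_\varepsilon,\Psi_\varepsilon)$, even in $p_1$, with the following properties as $\varepsilon\to0^+$.
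\begin{enumerate}
\item[(i)] Its vorticity is $\omega_\varepsilon=\varepsilon^{-2}f(\Psi_\varepsilon-\mu_\varepsilon)$ for a constant $\mu_\varepsilon$, and $\int\omega_\varepsilon\,dp=\Gamma$.
\item[(ii)] With $D_\varepsilon:=\{\Psi_\varepsilon>\mu_\varepsilon\}$, we have $\operatorname{supp}\omega_\varepsilon=\overline{D_\varepsilon}\subset B_{2\varepsilon}(p_\varepsilon)$ for points $p_\varepsilon\to p_W$. Hence $\omega_\varepsilon\rightharpoonup\Gamma\delta_{p_W}$ as measures.
\item[(iii)] We have $(D_\varepsilon-p_\varepsilon)/\varepsilon=\{te^{\ii\theta}:0\le t<R_\varepsilon(\theta)\}$, where $R_\varepsilon\to1$ in $C^{1,\gamma}(\mathbb S^1)$ for every $\gamma\in(0,1)$. In particular the closure of this set tends to $\overline{B_1}$ in Hausdorff distance. Also $\varepsilon^2\omega_\varepsilon(p_\varepsilon+\varepsilon\,\cdot)\to f(U)$ uniformly.
\item[(iv)] We have $\eta_\varepsilon\to\eta_W$ in $H^3(\R)$, and $\Psi_\varepsilon\to\Psi_W$ locally in $C^1$ away from the vortex, the domains being identified by their conformal maps.
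\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{DZ1}, which assumes in addition that $f\in C^{2,\alpha}_{\rm loc}$ and $\int f'(U)\ne0$. Concentrated vortices in fixed domains have a long history \cite{Tu,SV,CLW}. Like \cite{SWZ,HM,LWZ}, we apply the implicit function theorem at zero core radius, and like \cite{DZ1} we reduce to one equation for the depth. Because the surface is already eliminated, our unknown function lives on a fixed disk, and no weighted spaces or $\varepsilon$-uniform linear theory are needed. The other two theorems of \cite{DZ1}, on prescribed domains and on periodic waves, are independent of these and are not discussed.

\subsection{Notation and conventions}
\begin{itemize}
\item We write $\widehat u(k)=\int e^{-\ii kx}u\,dx$. The operators $H$ and $|D|$ have symbols $\ii\operatorname{sgn}k$ and $|k|$. The space $H^m=H^m(\R)$ consists of real functions and is a Banach algebra for $m\ge1$.
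\item The symbol $O_{H^\infty}(W^n)$ means $O_{H^m}(W^n)$ as $W\to0^+$ for each fixed $m$. Constants may depend on $g,\sigma,\Gamma$ and on the number of derivatives.
\item We identify $\R^2$ with $\mathbb C$.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec2} derives the equations on $\Pi_-$. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, and Theorem~\ref{thm2} in Section~\ref{sec4}. No result of the papers cited above is used.

\section{Conformal reduction}\label{sec2}

\subsection{The free surface and Bernoulli's equation}
For $Y\in H^3$ put
\[
Z_Y(z):=z+\frac{\ii}{\pi}\int_{-\infty}^0\widehat Y(k)e^{\ii kz}\,dk.
\]
Since $(1+k^2)\widehat Y\in L^1$, this function is holomorphic in $\Pi_-$ and $C^2$ up to the boundary, and $Z_Y-z$ and $Z_Y'-1$ vanish at infinity. Its trace on $\R$ is $\Xi_Y+\ii Y$, where $\Xi_Y=x-HY$. If $\|Y\|_{H^3}$ is small, then
\begin{equation}\label{2-1}
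|Z_Y'-1|\le\tfrac12\quad\text{on }\overline{\Pi_-}.
\end{equation}
In that case $Z_Y$ is bi-Lipschitz on $\overline{\Pi_-}$ and $\Xi_Y'\ge\frac12$. So $Z_Y$ maps $\R$ onto the graph of $\eta:=Y\circ\Xi_Y^{-1}$, and it maps $\Pi_-$ conformally onto the region below that graph. On $\R$, the quantity $|Z_Y'|^2$ and the curvature are
\[
J(Y)=(1+|D|Y)^2+Y'^2,\qquad \kappa(Y)=-\frac{(1+|D|Y)Y''-Y'\,|D|Y'}{J(Y)^{3/2}}.
\]

Suppose that $\Phi$ vanishes on $\partial\Pi_-$, and let $\Psi=\Phi\circ Z_Y^{-1}$. On the surface $|\nabla\Psi|^2=\Phi_y^2/J(Y)$. The boundary conditions in \eqref{1-1} therefore reduce to
\begin{equation}\label{2-2}
\mathcal B(Y,F,W):=gY+\sigma\kappa(Y)+\frac{F}{J(Y)}+\frac{W^2}{2}\Bigl(\frac1{J(Y)}-1\Bigr)=0,
\end{equation}
where $F:=\frac12\bigl(\Phi_y(\cdot,0)^2-W^2\bigr)$. We call $F$ the \emph{forcing} of $\Phi$.

\subsection{The equilibrium of the vortex}
Let $Y$ be even and satisfy \eqref{2-1}. Then $Z_Y(-\bar z)=-\overline{Z_Y(z)}$, and $Z_Y(-\ii t)=-\ii h_Y(t)$ with
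\begin{equation}\label{2-3}
h_Y(t)=t-\frac1\pi\int_0^\infty\widehat Y(k)e^{-tk}\,dk.
\end{equation}
For $a>0$ let
\[
\Phi_a(z):=Wy+\frac\Gamma{2\pi}\log\Bigl|\frac{z-\ii a}{z+\ii a}\Bigr|,\qquad\text{so that}\quad \partial_y\Phi_a(x,0)=W-\frac{\Gamma a}{\pi(x^2+a^2)},
\]
and let $F_a$ be its forcing.

\begin{lemma}\label{lem2-1}
The function $\Psi=\Phi_a\circ Z_Y^{-1}$ solves \eqref{1-1}--\eqref{1-2}, with $\omega=\Gamma\delta_{p_*}$ and $p_*=(0,-h_Y(a))$, provided that $\mathcal B(Y,F_a,W)=0$ and
\[
\mathcal P(Y,a):=W-\frac{\Gamma}{4\pi}\Bigl(\frac1a+\frac{h_Y''(a)}{h_Y'(a)}\Bigr)=0.
\]
\end{lemma}

\begin{proof}
Only \eqref{1-2} remains to be checked. The pullback of $\Psi+\frac\Gamma{2\pi}\log|\cdot-p_*|$ is smooth and even in $x$. At $z=-\ii t$ it equals
\[
-Wt+\frac\Gamma{2\pi}\log\Bigl((t+a)\frac{h_Y(t)-h_Y(a)}{t-a}\Bigr),
\]
whose derivative at $t=a$ is $-\mathcal P(Y,a)$.
\end{proof}

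\section{Construction of slow point-vortex waves}\label{sec3}

\subsection{The response of the surface to a small forcing}

\begin{lemma}\label{lem3-1}
There are $c>0$ and a $C^\infty$ map $S:\{\|F\|_{H^1}<c,\ |W|<c\}\to H^3$ such that $Y=S(F,W)$ satisfies \eqref{2-1} and \eqref{2-2}. Moreover $S(0,W)=0$, and $S(\cdot,W)$ commutes with translations and with the reflection $x\mapsto-x$.
\end{lemma}

\begin{proof}
Since $H^1$ is a Banach algebra, $\mathcal B:H^3\times H^1\times\R\to H^1$ is given near the origin by a convergent power series. Its derivative in $Y$ at the origin is the isomorphism $g-\sigma\partial_x^2:H^3\to H^1$. The implicit function theorem gives $S(F,W)$ as the only solution in a small ball about $0$. The last assertions follow from this uniqueness, because $\mathcal B(0,0,W)=0$ and because translations and the reflection preserve the norms and commute with $\mathcal B$.
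\end{proof}

\subsection{Uniform estimates on the long scale}
Write $a=a_0s$ with $s\in I:=[\frac23,\frac32]$, and set
\[
\rho:=\frac{4W^2}{g},\qquad \delta:=\frac{\rho}{a_0}=O(W^3),\qquad\beta:=\frac{\sigma}{ga_0^2}=O(W^2).
\]
Since $\Gamma=4\pi Wa_0$, the forcing is
\[
F_{a_0s}(x)=4W^2Q_s(x/a_0),\qquad Q_s(X):=\frac{2s^2}{(X^2+s^2)^2}-\frac{s}{X^2+s^2},\qquad Q_1=Q.
\]
For $a_0\ge1$, dilation by $a_0$ multiplies the $H^1$ norm by at most $a_0^{1/2}$. Hence $\|F_{a_0s}\|_{H^1}=O(\nu)$, where $\nu:=\rho a_0^{1/2}=O(W^{3/2})$. For small $W$ we may thus define the even functions
\[
Y_a:=S(F_a,W),\qquad u_s(X):=\rho^{-1}Y_{a_0s}(a_0X).
\]
The next lemma is the key step.

\begin{lemma}\label{lem3-2}
Uniformly for $s\in I$, both $u_s$ and $\partial_su_s$ are $O_{H^\infty}(1)$.
\end{lemma}

\begin{proof}
Consider the translates $F^{s,t}(x):=4W^2Q_s(x/a_0+t)$. By Lemma~\ref{lem3-1},
\begin{equation}\label{3-1}
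S(F^{s,t},W)(x)=\rho\,u_s(x/a_0+t).
\end{equation}
The map $(s,t)\mapsto F^{s,t}\in H^1$ is smooth, and by the dilation bound it is $O(\nu)$ together with each of its derivatives. In particular $(F^{s,t},W)\to(0,0)$, so each $D_F^nS(F^{s,t},W)$ stays bounded as $W\to0^+$.

By the chain rule, an $(s,t)$-derivative of positive order of $S(F^{s,t},W)$ is a finite sum of terms in which some $D_F^nS$, $n\ge1$, acts on $n$ derivatives of $F^{s,t}$. It is therefore $O(\nu)$ in $H^3$. The same bound holds for $S(F^{s,t},W)$ itself, because $S(0,W)=0$. Differentiating \eqref{3-1} in the sense of distributions, we find for all $j,\ell\ge0$
\[
\nu\,\|\partial_X^j\partial_s^\ell u_s\|_{L^2}=\|\partial_t^j\partial_s^\ell S(F^{s,t},W)\|_{L^2}=O(\nu).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem3-3}
Uniformly for $s\in I$, we have $u_s=-Q_s-\beta Q_s''+O_{H^\infty}(W^3)$.
\end{lemma}

\begin{proof}
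Let $u=u_s$ and $J=(1+\delta|D|u)^2+\delta^2u'^2$. Equation \eqref{2-2}, divided by $4W^2$, reads
\[
u-\beta\,\frac{(1+\delta|D|u)u''-\delta u'\,|D|u'}{J^{3/2}}+\frac{Q_s}{J}+\frac18\Bigl(\frac1J-1\Bigr)=0.
\]
By Lemma~\ref{lem3-2}, $J-1$ is $O_{H^\infty}(W^3)$, and hence so are $J^{-1}-1$ and $J^{-3/2}-1$. Thus $u=-Q_s+\beta u''+O_{H^\infty}(W^3)$. Substitute this identity into its own right side and use $\beta^2u''''=O_{H^\infty}(W^4)$.
\end{proof}

\subsection{The vortex depth and the physical surface}

\begin{proposition}\label{prop3-4}
For all small $W$, the function $a\mapsto\mathcal P(Y_a,a)$ is strictly increasing on $a_0I$ and has an interior zero $a_W=a_0s_W$. The numbers $a_W$ and $h_W:=h_{Y_{a_W}}(a_W)$ have the expansions in Theorem~\ref{thm1}{\rm(i)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem3-2} and the Cauchy--Schwarz inequality, the functions
\[
E_j(s):=\frac1\pi\int_0^\infty k^je^{-sk}\,\widehat{u_s}(k)\,dk,\qquad j=0,1,2,
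\]
are bounded in $C^1(I)$. For $a=a_0s$, formula \eqref{2-3} gives
\begin{equation}\label{3-2}
h_{Y_a}(a)=a-\rho E_0(s),\qquad \frac{\mathcal P(Y_a,a)}{W}=1-\frac1s+\frac{\delta E_2(s)}{1+\delta E_1(s)}.
\end{equation}
The last expression is within $O(W^3)$ of $1-1/s$ in $C^1(I)$. It is therefore strictly increasing and vanishes at some $s_W=1+O(W^3)$. Lemma~\ref{lem3-3} now gives
\begin{equation}\label{3-3}
u_{s_W}=-Q-\beta Q''+O_{H^\infty}(W^3).
\end{equation}
From $Q(X)=\operatorname{Re}(1-\ii X)^{-2}=\int_0^\infty ke^{-k}\cos(kX)\,dk$ we get $\widehat Q=\pi|k|e^{-|k|}$. Hence $E_j(s_W)=-\int_0^\infty k^{j+1}e^{-2k}\,dk+O(W^2)$, that is,
\[
E_0(s_W)=-\tfrac14+O(W^2),\qquad E_2(s_W)=-\tfrac38+O(W^2).
\]
Inserting these values in \eqref{3-2} yields $s_W=1+\frac38\delta+O(W^5)$. So $a_W=a_0+\frac38\rho+O(W^4)$ and $h_W=a_0+\frac58\rho+O(W^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
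Lemma~\ref{lem2-1} and Proposition~\ref{prop3-4} give the wave and part (i). For part (ii) we transfer \eqref{3-3} to the physical abscissa. Let $u=u_{s_W}$ and $\chi(X)=X-\delta Hu(X)$, so that $\eta_W(a_0\chi)=\rho u$. We have $\frac12\le\chi'\le\frac32$ by \eqref{2-1}, and each higher derivative of $\chi$ is uniformly bounded by Lemma~\ref{lem3-2}. Put $V=-Q-\beta Q''$ and $\mathcal R=\rho^{-1}\eta_W(a_0\,\cdot)-V$. Then
\[
\mathcal R\circ\chi=(u-V)+\delta\,Hu\int_0^1V'(X-\theta\delta Hu)\,d\theta=O_{H^\infty}(W^3),
\]
since the integral and each of its derivatives are uniformly bounded. The identity $\mathcal R^{(j)}\circ\chi=\bigl(\frac1{\chi'}\partial_X\bigr)^j(\mathcal R\circ\chi)$ then gives $\mathcal R=O_{H^\infty}(W^3)$. Multiplying by $\rho$, and noting that $\rho\beta=64\pi^2\sigma W^4/(g^2\Gamma^2)$, we obtain (ii).
\end{proof}

\begin{remark}[An explicit range of speeds]\label{rem3-5}
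This remark is not needed for the theorems. Let $g=\sigma=\Gamma=1$, and give $H^1$ the norm $\|v\|=\|v\|_{L^2}+\|v'\|_{L^2}$. Then $\|v\|_{L^\infty}\le\frac12\|v\|$, so this norm is submultiplicative. In terms of $v=Y-Y''$, equation \eqref{2-2} is
\[
v=-(\kappa(Y)+Y'')-F/J(Y)-\tfrac12W^2(1/J(Y)-1).
\]
The functions $Y'$ and $|D|Y$ have norm at most $\frac12\|v\|$, and $Y''$ and $|D|Y'$ have norm at most $\|v\|$. As a power series in $v$, the right side is thus majorized by
\[
M(t)=\frac{t+t^2}{(1-d)^{3/2}}-t+\frac{\|F\|+W^2d/2}{1-d},\qquad d=t+\tfrac12t^2.
\]
If $\|F\|,|W|<\frac1{25}$, then $M(\frac1{20})<\frac1{20}$ and $M'(\frac1{20})<\frac12$, so we have a contraction of the ball $\|v\|\le\frac1{20}$. Hence $S$ exists and is real analytic in this range, with $|Z_Y'-1|\le\frac1{40}$ by the maximum principle. Cauchy's estimate then gives $|ah_Y''(a)/h_Y'(a)|\le\frac1{39}$.

Now let $W\le1/(12\pi)$, so that $a_0\ge3$ and $\nu<0.005$. For $s\in I$ and $K=s/(X^2+s^2)$ we have $K\le\frac32$, $|K'|\le\frac32K$ and $\|K\|_{L^2}<1.6$. As $Q_s=2K^2-K$, this gives $|Q_s|\le2K$ and $|Q_s'|\le\frac{15}2K$, whence $\|F_{a_0s}\|\le\frac92\cdot1.6\,\nu<\frac1{25}$. The analytic function $\mathcal P(Y_a,a)/W=1-s^{-1}(1+ah_{Y_a}''(a)/h_{Y_a}'(a))$ has opposite signs at the ends of $I$. It therefore has an isolated zero $a_W$ at which it changes sign. Section~\ref{sec4} uses nothing more about $a_W$, so both theorems hold with $W_0=1/(12\pi)$.
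\end{remark}

\section{From the point vortex to a vortex core}\label{sec4}

From now on $W$ is fixed and $a$ is close to $a_W$.

\subsection{The equation on a fixed disk}
Let $\mathcal C$ be the space of continuous functions on $\overline{B_2}$ that are even in $X_1$, extended by zero. The operator $N\varpi:=-\frac1{2\pi}\log|\cdot|*\varpi$ is bounded from $\mathcal C$ to $C^{1,\gamma}(\overline{B_2})$ for each $\gamma\in(0,1)$, and so it is compact on $\mathcal C$. The rescaled vorticity will lie in
\[
\mathcal M:=\Bigl\{\varpi\in\mathcal C:\int\varpi=\Gamma,\ \int X_2\varpi=0\Bigr\}.
\]
The function $\varpi_0:=f(U)$ belongs to $\mathcal M$ by symmetry and the divergence theorem. Also $N\varpi_0=U$, since the difference is harmonic and vanishes at infinity.

Put $\alpha:=h_{Y_a}'(a)>0$. For small $\varepsilon$ of either sign, put $r:=\varepsilon/\alpha$ and $z(X):=-\ii a+rX$. To $\varpi\in\mathcal M$ we associate
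\begin{equation}\label{4-1}
\Phi(z):=Wy+\frac1{2\pi}\int\log\Bigl|\frac{z-\overline{z(T)}}{z-z(T)}\Bigr|\,\varpi(T)\,dT.
\end{equation}
Since $\Phi_y(x,0)=W+\frac1\pi\int\operatorname{Im}z(T)\,|x-z(T)|^{-2}\varpi(T)\,dT$, the forcing $F\in H^1$ of $\Phi$ is even and depends smoothly on $(\varpi,a,\varepsilon)$. It equals $F_a$ at $\varepsilon=0$. Near $(\varpi_0,a_W,0)$ we may therefore set $Y:=S(F,W)$, and the conditions on the free surface then hold automatically.

For $b,\lambda\in\R$ define on $\overline{B_2}$
\begin{gather*}
\vartheta:=rWX_2+\frac1{2\pi}\int\log\Bigl|1+\frac{\ii r(X-\overline T)}{2a}\Bigr|\,\varpi(T)\,dT,\\
w:=N\varpi+\vartheta-b+\lambda X_2,\qquad j:=\alpha^{-2}|Z_Y'(z(X))|^2.
\end{gather*}
These functions are even in $X_1$. For $\varepsilon>0$, formula \eqref{4-1} gives
\begin{equation}\label{4-2}
\Phi(z(X))-\mu=w-\lambda X_2,\qquad\mu:=b-Wa+\frac\Gamma{2\pi}\log\frac{2a}r.
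\end{equation}
We first solve
\begin{equation}\label{4-3}
\varpi=j\,f(w),
\end{equation}
and then choose $a$ so that the multiplier $\lambda$ vanishes.

\begin{lemma}\label{lem4-1}
For $(a,\varepsilon)$ near $(a_W,0)$, equation \eqref{4-3} has a solution $(\varpi,b,\lambda)\in\mathcal M\times\R^2$ that depends continuously on $(a,\varepsilon)$ and equals $(\varpi_0,0,0)$ when $\varepsilon=0$.
\end{lemma}

\begin{proof}
The expression $\varpi-jf(w)\in\mathcal C$ is $C^1$ in all the variables. At $\varepsilon=0$ we have $j=1$ and $\vartheta=0$, so it vanishes at $(\varpi_0,0,0)$ for every $a$. Its derivative there is
\[
(\dot\varpi,\dot b,\dot\lambda)\longmapsto\dot\varpi-f'(U)\bigl(N\dot\varpi-\dot b+\dot\lambda X_2\bigr),\qquad\int\dot\varpi=\int X_2\dot\varpi=0.
\]
This is a compact perturbation of $(\dot\varpi,\dot b,\dot\lambda)\mapsto\dot\varpi$, whose kernel and cokernel both have dimension two. To apply the implicit function theorem it is thus enough to prove injectivity.

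Take an element of the kernel, multiply its equation by $\partial_2U$, and integrate. Since $N$ is symmetric and $N(\partial_2\varpi_0)=\partial_2U$, the terms in $\dot\varpi$ cancel. Since $\int\partial_2\varpi_0=0$ and $\int X_2\partial_2\varpi_0=-\Gamma$, what remains is $\Gamma\dot\lambda=0$. Then $\phi:=N\dot\varpi-\dot b$ solves $-\Delta\phi=f'(U)\phi$ on $\R^2$, is even in $X_1$, and tends to $-\dot b$ at infinity. Assumption~\ref{ass} gives $\phi=c\,\partial_2U$. Hence $\dot b=0$ and $\dot\varpi=c\,\partial_2\varpi_0$, and finally $0=\int X_2\dot\varpi=-c\Gamma$.
\end{proof}

As $\varepsilon\to0$, it follows that $w\to U$ in each $C^{1,\gamma}(\overline{B_2})$ and $Y\to Y_a$ in $H^3$, uniformly for $a$ in a compact interval about $a_W$. In particular, for small $\varepsilon$,
\begin{equation}\label{4-4}
w<0\quad\text{and}\quad\varpi=0\qquad\text{on }\tfrac32\le|X|\le2.
\end{equation}

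\subsection{Selection of the depth}
The multiplier is found from the classical balance of vertical force on the core. As in \cite{DZ1}, Pohozaev's identity produces the conformal part of the drift.

\begin{lemma}\label{lem4-2}
As $\varepsilon\to0^+$, we have $-\lambda/r\to\mathcal P(Y_a,a)$ uniformly for $a$ near $a_W$.
\end{lemma}

\begin{proof}
Let $G(t)=\int_0^tf$. Multiply \eqref{4-3} by $\partial_2w$ and integrate by parts on the right, using \eqref{4-4}. The kernel of $\partial_2N$ is odd, so $\int\varpi\,\partial_2N\varpi=0$, and we obtain
\[
-\Gamma\lambda=\int\varpi\,\partial_2\vartheta+\int G(w)\,\partial_2j.
\]
By the definitions of $\vartheta$ and $j$, we have uniformly on $\overline{B_2}$
\[
\frac{\partial_2\vartheta}{r}\to W-\frac\Gamma{4\pi a},\qquad\frac{\partial_2j}{r}\to-\frac{2h_{Y_a}''(a)}{h_{Y_a}'(a)}.
\]
Finally, multiplying the radial equation $(tU')'=-tf(U)$ by $tU'$ and integrating over $(0,1)$ gives $\int G(U)\,dX=\frac\pi2U'(1)^2=\Gamma^2/(8\pi)$. Substituting these three values proves the lemma.
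\end{proof}

\subsection{Return to physical variables}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The function $\mathcal P(Y_a,a)$ changes sign at its isolated zero $a_W$. By Lemma~\ref{lem4-2} and the intermediate value theorem, there are depths $a_\varepsilon\to a_W$ at which $\lambda=0$. Evaluate everything at $a=a_\varepsilon$, and put
\[
\Psi_\varepsilon=\Phi\circ Z_Y^{-1},\qquad\eta_\varepsilon=Y\circ\Xi_Y^{-1},\qquad\mu_\varepsilon=\mu,\qquad p_\varepsilon=Z_Y(-\ii a_\varepsilon).
\]

Outside the disk $z(\overline{B_{3/2}})$ the function $\Phi-\mu$ is harmonic. It is negative on the boundary of this disk by \eqref{4-2} and \eqref{4-4}. Its upper limit on $\R$ and at infinity is at most $-\mu$, which is negative for small $\varepsilon$. By the maximum principle, $\Phi<\mu$ outside the disk. Together with \eqref{4-2} and \eqref{4-3}, this shows that
\[
-\Delta\Phi=r^{-2}\varpi\Bigl(\frac{z+\ii a_\varepsilon}{r}\Bigr)=\varepsilon^{-2}|Z_Y'|^2f(\Phi-\mu)\quad\text{in all of }\Pi_-.
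\]
Thus $\Psi_\varepsilon$ solves \eqref{1-1}, and (i) holds because $\int\omega_\varepsilon\,dp=\int\varpi\,dX$.

The conformal maps $\Theta_\varepsilon(X):=(Z_Y(z(X))-p_\varepsilon)/\varepsilon$ fix $0$, and $\Theta_\varepsilon'\to1$ locally uniformly. So they and their inverses tend to the identity in $C^\infty_{\rm loc}$. Consequently $\Psi_\varepsilon(p_\varepsilon+\varepsilon\,\cdot)-\mu_\varepsilon$ is negative outside $B_{7/4}$. On $\overline{B_{7/4}}$ it equals $w\circ\Theta_\varepsilon^{-1}$ and tends to $U$ in each $C^{1,\gamma}$. Now $U$ vanishes only on $\partial B_1$, and $U'(1)<0$. The implicit function theorem therefore represents the zero set as a polar graph $R_\varepsilon$, which tends to $1$ uniformly and is bounded in each $C^{1,\gamma}$. Interpolation gives convergence in these spaces. Parts (ii) and (iii) follow.

By \eqref{4-1}, $\Phi\to\Phi_{a_W}$ locally in $C^1$ away from $-\ii a_W$. Also $Y\to Y_{a_W}$ in $H^3$. Hence for $0\le n\le3$ the functions $\eta_\varepsilon^{(n)}\circ\Xi_Y=\bigl(\frac1{\Xi_Y'}\partial_x\bigr)^nY$ converge in $L^2$ to their counterparts for $\eta_W$. The maps $\Xi_Y^{-1}$ are uniformly bi-Lipschitz and converge uniformly, so the corresponding composition operators converge strongly on $L^2$. Thus $\eta_\varepsilon\to\eta_W$ in $H^3$, which proves (iv).
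\end{proof}

\end{document}
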